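\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pre}[1]{{}^\bullet{#1}}
\newcommand{\post}[1]{{#1}^\bullet}
\newcommand{\cf}{\mathrel{\#}}
\newcommand{\PN}{\mathsf{PN}}
\newcommand{\ON}{\mathsf{ON}}
\newcommand{\ES}{\mathsf{ES}}
\newcommand{\lES}{\ell\mathsf{ES}}
\newcommand{\dES}{\mathsf{dES}}
\newcommand{\cES}{\mathsf{cES}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Coreflections for Petri nets with Persistence:\\ a Short Proof and a Correction}
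\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A persistent place of a Petri net keeps its token forever and forgets who produced it, which makes causality disjunctive. Baldan, Bruni, Corradini, Gadducci, Melgratti and Montanari stated a chain of two coreflections, leading from nets with persistence to occurrence nets with persistence, and from these to locally connected event structures.

We give a short proof of the first coreflection, under weaker hypotheses, by gluing together all the branching processes of a net. The second coreflection is false as stated: it already fails for a prime event structure with three events. We prove a corrected version, again by a short argument. It allows redundant arcs and place maps with infinite images, it forbids morphisms to merge persistent places that are marked together, and it applies to the event structures all of whose disjuncts are connected. This class cannot be enlarged, and it contains all connected event structures.
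\end{abstract}

\section{Introduction}

The causal behaviour of a safe Petri net can be read off its unfolding, an occurrence net whose transitions form a prime event structure~\cite{NPW}. Winskel~\cite{Win} showed that both steps are right adjoints in coreflections, that is, in adjunctions with invertible unit. His result was later extended beyond safe nets~\cite{MMS}.

Nets with persistence~\cite{CW}, or p-nets, also have places that stay marked once they are filled. Suppose that independent transitions $a$ and $b$ both fill such a place and that $c$ reads it. Then $c$ needs $a$ or $b$, but neither in particular, so prime event structures no longer suffice. Building on the connected event structures of~\cite{BCG}, Baldan, Bruni, Corradini, Gadducci, Melgratti and Montanari~\cite{Src} proposed the following extension of Winskel's chain.
\begin{itemize}
\item[(A)] Occurrence p-nets are coreflective in p-nets (\cite{Src}, last corollary of Section~4).
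\item[(B)] Forgetting places gives a functor $\cE$ from occurrence p-nets to locally connected event structures, and $\cE$ is the right adjoint of a coreflection (\cite{Src}, the theorem of Section~5).\footnote{The statement in~\cite{Src} calls $\cE$ the left adjoint, while the proof treats it as the right adjoint, as in~\cite{Win}. The literal wording fails at once: the empty event structure maps to every event structure, but the empty net maps to no net with a marked place.}
\end{itemize}

Our aim is a simpler proof of this chain. We achieve it in full for~(A), and we also remove the irredundancy hypothesis, an extension suggested in the conclusions of~\cite{Src} (Theorem~\ref{th:unf}). \emph{We do not prove~(B) as stated, because it is false.} Section~\ref{sec:fail} gives finite counterexamples, within the categories of~\cite{Src}, to both the existence and the uniqueness required by its universal property. In its place we prove a coreflection (Corollary~\ref{co:chain}) that differs from~(B) in three respects.
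\begin{enumerate}
\item Nets need not be irredundant, and morphisms need not be finitary.
\item Morphisms may not merge persistent places that are marked together.
\item Every disjunct of an event must be connected, and not only those in some covering. The right adjoint is $\cE$ followed by a coreflection onto these event structures.
\end{enumerate}
The counterexamples show that a change is needed in each of the three respects. The corrected chain still ends in connected event structures, as intended in~\cite{Src}. Moreover, every locally connected event structure still comes from an occurrence p-net, once redundant arcs are allowed (Proposition~\ref{pr:rep}).

The argument for~(A) in~\cite{Src} builds a pre-unfolding inductively, equips it with an equivalence, and passes through a category of nets with equivalence. We need none of this, and no notion of concurrency or depth. We take all occurrence p-nets lying over a given net and glue them along all maps between them. The result is again an occurrence p-net, essentially because overlapping connected sets have a connected union, and its universal property is then formal. The method also repairs a defect: on some infinite nets the inductive construction is not the right adjoint (Example~\ref{ex:ind}). For the second coreflection we pull each condition back along a morphism and split it into connected components.

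Several ingredients are known. The models, and the idea of using disjuncts as persistent places, are from~\cite{Src}. Branching processes are due to Engelfriet~\cite{Eng}. The closest precedent for our proof of~(A) is Kock's construction of the unfolding of a whole-grain net as a colimit of processes~\cite[Section~9]{Kock}. His diagram consists of injective maps, whereas here non-injective maps do the merging that persistence requires. The splitting of a morphism in the proof of Theorem~\ref{th:unf} is a version of the rational maps of~\cite{Kock,LP}, and the terminality argument is the standard one of~\cite[Section~X.1]{ML}. Conditions as pairs of sets of events, and their inverse images along morphisms, go back to~\cite{Win,NW}. A failure of uniqueness due to parallel causes appears, for a different adjunction, in~\cite{VW}. We know of no other proof of~(A) and of no earlier correction of~(B).

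\subsection{Structure of the paper}
Section~\ref{sec:es} treats event structures and Section~\ref{sec:nets} treats p-nets. The unfolding coreflection is proved in Section~\ref{sec:unf}, and the corrected coreflection with event structures in Section~\ref{sec:les}. Section~\ref{sec:fail} contains the counterexamples to~(B), and Section~\ref{sec:conc} concludes. No result of~\cite{Src} is assumed.

\section{Event structures and connected disjuncts}\label{sec:es}

In this section we fix the classes of event structures that we use, and we show that the new one is coreflective.

\begin{defi}[event structure]
An \emph{event structure} is a set $E$ with a symmetric irreflexive \emph{conflict} relation $\#$ and an \emph{enabling} relation $X\vdash e$ between finite subsets and events, upward closed in $X$. Two events are \emph{consistent} if they are not in conflict. A \emph{securing sequence} is a sequence $e_1,\dots,e_n$ of distinct, pairwise consistent events with $\{e_1,\dots,e_{i-1}\}\vdash e_i$ for all $i$. Its set of events is a \emph{configuration}. We call $E$ \emph{live} if any two consistent events, possibly equal, lie in a common configuration.

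A \emph{morphism} is a partial function $f$ that sends distinct consistent events of its domain to distinct consistent events, and such that $C\vdash e$ implies $f(C)\vdash f(e)$ whenever $C$ is a configuration and $f(e)$ is defined. We write $\ES$ for the resulting category.
\end{defi}

Morphisms preserve configurations. Only finite configurations will matter. We do not build liveness into $\ES$, which serves only as an ambient category, but the three classes below consist of live event structures, as in~\cite{Src}.

A set of events is \emph{connected} if it is non-empty and any two of its elements are joined by a path of consistent pairs inside it. Its maximal connected subsets are the \emph{components} of a set. Note that \emph{a configuration meets at most one component of any set}.

\begin{defi}[guards and connectedness]
A set $X$ \emph{guards} $e$ if it meets every configuration that enables $e$. A \emph{disjunct} of $e$ is a minimal guard, and a \emph{history} of $e$ is a minimal configuration enabling $e$. A live event structure is
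\begin{itemize}
\item \emph{locally connected} if each event $e$ has a family of connected disjuncts such that every configuration meeting all of them enables $e$;
\item \emph{disjunct-connected} if all disjuncts of all events are connected;
\item \emph{connected} if any two histories of an event $e$ are related by the transitive closure of the relation ``$C\cup C'\cup\{e\}$ is pairwise consistent''.
\end{itemize}
The corresponding full subcategories of $\ES$ are $\lES$, $\dES$ and $\cES$.
\end{defi}

\begin{lem}[components of guards]\label{le:guard}
A live event structure is disjunct-connected if and only if every guard of an event $e$ has a component that guards $e$. This component is unique. Moreover $\cES\subseteq\dES\subseteq\lES$.
\end{lem}

\begin{proof}
Since configurations are finite, the intersection of a chain of guards of $e$ is a guard. So every guard includes a disjunct, by Zorn's lemma. If that disjunct is connected, the component including it guards $e$. Conversely, a disjunct with a guarding component equals that component, by minimality. Uniqueness holds because some configuration enables $e$, and it meets at most one component.

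Each history of $e$ meets exactly one component of a given guard, and histories with consistent union meet the same one. This gives $\cES\subseteq\dES$. If a configuration $C$ does not enable $e$, then $E\setminus C$ guards $e$, so $C$ misses some disjunct. This gives $\dES\subseteq\lES$.
\end{proof}

The next proof is a first instance of the gluing argument. It is used only in Corollary~\ref{co:chain}.

\begin{prop}[coreflection between $\ES$ and $\dES$]\label{pr:D}
The inclusion $\dES\to\ES$ has a right adjoint $\cD$.
\end{prop}

\begin{proof}
Fix $F\in\ES$. Consider the pairs $(f,e)$, where $f:E\to F$ is a morphism with $E\in\dES$ and $f(e)$ is defined. Take the least equivalence that relates $(fk,e)$ to $(f,k(e))$ for all morphisms $k$ of $\dES$, and write $q_f(e)$ for the class of $(f,e)$. Thus $q_fk=q_{fk}$. A securing sequence is a morphism from a finite causal chain without conflicts, and such a chain is in $\dES$. So every class has a representative defined on a finite chain, and the classes form a set $D$.

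Call two classes consistent if they have the form $q_f(e),q_f(e')$ with $e,e'$ consistent. Put $X\vdash u$ if $u=q_f(e)$ and $X\supseteq q_f(C)$ for some $(f,e)$ and some configuration $C\vdash e$. Put $\eps(q_f(e))=f(e)$. Since each $f=\eps q_f$ is a morphism, so are $\eps:D\to F$ and each $q_f$. As the $q_f$ preserve configurations, $D$ is live.

Let $Z$ guard $u\in D$. For a representative $(f,e)$ of $u$, the set $q_f^{-1}(Z)$ guards $e$, so it has a guarding component. The image of this component is connected. Hence a single component $K(f,e)$ of $Z$ meets $q_f(C)$ for all configurations $C\vdash e$, and any one such $C$ determines it. Since $q_{fk}(C)=q_f(k(C))$, we have $K(fk,e)=K(f,k(e))$. Therefore $K$ depends only on $u$, and it guards $u$. By Lemma~\ref{le:guard}, $D\in\dES$.

In particular $q_\eps:D\to D$ is defined. It satisfies $q_\eps q_f=q_f$ for all $f$, so it is the identity. If $\eps k=f$, then $k=q_\eps k=q_f$. Thus $f$ factors uniquely through $\eps$, and we set $\cD(F)=D$.
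\end{proof}

For the last link of the chain we use, as~\cite{Src} does, the following theorem of~\cite{BCG}: \emph{the inclusion of $\cES$ in the category of live event structures has a right adjoint $\mathcal C$}. By Lemma~\ref{le:guard}, $\mathcal C$ restricts to a right adjoint of $\cES\to\dES$.

\section{Nets with persistence and their morphisms}\label{sec:nets}

\begin{defi}[p-net]
A \emph{p-net} has a set of places, each either \emph{persistent} or \emph{non-persistent} (its \emph{kind}), a set of transitions, and an initial marking $u_0$, which is a set of non-persistent places. Each transition $t$ has sets of places $\pre t$ and $\post t$, and $\pre t$ contains a non-persistent place. None of these sets need be finite. For a place $s$ we put $\pre s=\{t\mid s\in\post t\}$, the set of its \emph{producers}, and $\post s=\{t\mid s\in\pre t\}$. Places and transitions are called \emph{items}.

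A p-net is \emph{irredundant} if no directed path of length at least two leads from a transition $t$ to a persistent place of $\post t$.
\end{defi}

A transition $t$ can fire when all places of $\pre t$ are marked. It removes a token from each non-persistent place of $\pre t$ and adds one to each place of $\post t$, except that a persistent place never holds more than one token. A \emph{run} is a finite firing sequence from $u_0$. Nets are not assumed to be safe.

\begin{defi}[morphism]\label{de:mor}
A \emph{morphism} $f:N\to N'$ consists of a partial function on transitions and, for each place $s$, a set $f(s)$ of places of the same kind, such that
\[
u_0'=\biguplus_{s\in u_0}f(s),\qquad
\pre{f(t)}=\biguplus_{s\in\pre t}f(s),\qquad
\post{f(t)}=\biguplus_{s\in\post t}f(s).
\]
The unions are required to be disjoint, and $\pre{f(t)}=\post{f(t)}=\emptyset$ if $f(t)$ is undefined. The morphism is
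\begin{itemize}
\item \emph{finitary} if every $f(s)$ is finite;
\item \emph{separating} if $f(s_1)\cap f(s_2)=\emptyset$ whenever $s_1\neq s_2$ are persistent places marked after a common run;
\item a \emph{folding} if it is a total function on items, which is then bijective on the initial marking and on the pre-set and post-set of each transition.
\end{itemize}
\end{defi}

Morphisms compose as relations. They preserve runs: by induction, if a run reaches the marking $u$, its image reaches $\sum_s u(s)f(s)$, truncated at one on persistent places. It follows that separating morphisms compose.

We write $\PN$ for the category of all p-nets and morphisms, $\PN_\sep$ for the subcategory of separating morphisms, and $\PN_\wf$ for the subcategory of irredundant nets and finitary morphisms.

\begin{rem}
The category studied in~\cite{Src} is $\PN_\wf$. There a morphism is a monoid homomorphism, specified by its values on places, and these values may be multisets. The three equations force them to be sets, except at unmarked places without arcs. Occurrence p-nets have no such places, and our universal properties involve only morphisms out of occurrence p-nets, so the difference is immaterial.
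\end{rem}

\section{Unfolding by gluing}\label{sec:unf}

In this section we prove~(A). We first derive two facts about conflict, and then construct the unfolding as a terminal branching process.

\subsection{Occurrence p-nets}

The next two definitions are those of~\cite{Src}, with irredundancy left optional.

\begin{defi}[enabling and conflict]
In a p-net, a finite set $X$ of transitions \emph{enables} $t$, written $X\vdash t$, if each place of $\pre t$ is initial or has a producer in $X$. \emph{Conflict} is the least property $\#$ of sets of items that is closed under supersets and satisfies:
\begin{itemize}
\item[(a)] $\#\{t,t'\}$ if $t\ne t'$ and $\pre t\cap\pre{t'}$ contains a non-persistent place;
\item[(b)] $\#(X\cup\{s\})$ if $\pre s\neq\emptyset$ and $\#(X\cup\{t\})$ for all $t\in\pre s$;
\item[(c)] $\#(X\cup\{t\})$ if $\#(X\cup\{s\})$ for some $s\in\pre t$.
\end{itemize}
We write $t\cf t'$ for $\#\{t,t'\}$. Consistency, connected sets and securing sequences are then defined as in Section~\ref{sec:es}.
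\end{defi}

\begin{defi}[occurrence p-net]
An \emph{occurrence p-net} is a p-net in which
\begin{itemize}
\item[(O1)] a place is initial if and only if it has no producer;
\item[(O2)] a non-persistent place has at most one producer;
\item[(O3)] every transition occurs in a securing sequence;
\item[(O4)] the producers of each non-initial place form a connected set.
\end{itemize}
Its places and transitions are called \emph{conditions} and \emph{events}. Occurrence p-nets form full subcategories $\ON$, $\ON_\sep$ and $\ON_\wf$ of $\PN$, $\PN_\sep$ and $\PN_\wf$.
\end{defi}

\begin{lem}[runs]\label{le:run}
In a p-net satisfying (O1) and (O2), the following are equivalent for a finite sequence of events:
\begin{enumerate}
\item it is a run;
\item its events are distinct, no two share a non-persistent pre-condition, and each is enabled by the set of its predecessors;
\item it is a securing sequence.
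\end{enumerate}
\end{lem}

\begin{proof}
Until some event of a run is repeated, each non-persistent condition receives at most one token, counting initial tokens. A first repetition would consume such a token twice, so there is none. This gives $(1)\Rightarrow(2)$. The converse is immediate, and $(3)\Rightarrow(2)$ is rule~(a).

Assume (2), and let $R$ consist of the events of the sequence, their post-conditions and the initial conditions. Then $R$ contains no pair as in~(a), it includes the pre-set of each of its events, and it contains a producer of each of its non-initial conditions. By induction on the rules, no subset of $R$ is in conflict. Hence (3) holds.
\end{proof}

So (O3) says that every event occurs in a run. Also, a p-net satisfying (O1) and (O2) is an occurrence p-net as soon as a single run contains all its events.

Let $f$ be a morphism between p-nets satisfying (O1), and let $b'\in f(b)$. By Definition~\ref{de:mor},
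\begin{equation}\label{eq:star}
\text{$f$ sends every producer of $b$ to a producer of $b'$, and $b$ is initial iff $b'$ is.}
\end{equation}

\begin{lem}[morphisms preserve consistency]\label{le:cons}
Let $f:O\to O'$ be a morphism, where $O$ is an occurrence p-net and $O'$ satisfies (O1) and (O2). Then $f$ sends distinct consistent events of its domain to distinct consistent events.
\end{lem}

\begin{proof}
We first claim that \emph{if $e_1\neq e_2$ and $f(e_1),f(e_2)$ have a common non-persistent pre-condition $b'$, then $e_1\cf e_2$}. We use induction on the length of a shortest run containing $e_1$. Choose $b_i\in\pre{e_i}$ with $b'\in f(b_i)$. If $b_1=b_2$, rule~(a) applies. Otherwise, by disjointness, $b_1$ and $b_2$ are not both initial and do not lie in a common post-set. By~\eqref{eq:star} they have distinct producers $d_1,d_2$, both sent to the producer of $b'$. That event has a non-persistent pre-condition, and $d_1$ precedes $e_1$ in every run. So $d_1\cf d_2$ by induction, and $e_1\cf e_2$ by (b) and~(c).

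The claim covers the case $f(e_1)=f(e_2)$. It remains to show, by induction on the derivation of $\#X'$, that $\#X'$ and $X'\subseteq f(X)$ imply $\#X$. The superset rule is trivial, and rule~(a) is the claim. For rule~(b) at $b'\in f(b)$ with $b\in X$, \eqref{eq:star} gives $\pre b\ne\emptyset$, and induction gives $\#(X\cup\{e\})$ for all $e\in\pre b$. Hence $\#X$ by~(b). For rule~(c) at $b'\in\pre{f(e)}$ with $e\in X$, choose $b\in\pre e$ with $b'\in f(b)$. Induction gives $\#(X\cup\{b\})$, hence $\#X$ by~(c).
\end{proof}

\subsection{The terminal branching process}

Fix a p-net $N$. A \emph{branching process} of $N$ is an occurrence p-net $O$ with a folding $p:O\to N$. We call $p(x)$ the \emph{label} of $x$. A \emph{map} of branching processes is a label-preserving folding. For a run $\sigma$ of $O$, let $O_\sigma$ consist of the events of $\sigma$, their post-conditions and the initial conditions. By Lemma~\ref{le:run}, $O_\sigma$ is a branching process, and its inclusion in $O$ is a map.

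\begin{defi}[unfolding]
On the items of all branching processes of $N$, take the least equivalence that relates $x$ to $k(x)$ for every map $k$. Write $q(x)$ for the class of $x$. The \emph{unfolding} $\cU(N)$ has these classes as items, with kinds inherited from the labels, and
\[
\pre{q(e)}=q(\pre e),\qquad \post{q(e)}=q(\post e),\qquad \eps(q(x))=p(x).
\]
Its initial conditions are the classes of initial conditions.
\end{defi}

This is well defined, since maps preserve labels, pre-sets and post-sets of events. There is no problem of size: every item lies in some $O_\sigma$, and up to isomorphism the $O_\sigma$ form a set, because they have finitely many events.

\begin{prop}[terminality]\label{pr:term}
The pair $(\cU(N),\eps)$ is a branching process of $N$. For every branching process $O$, the function $q$ is the only map $O\to\cU(N)$.
\end{prop}

\begin{proof}
The process with conditions $u_0$ and no events maps to every process. Hence $q$ sends every initial marking onto that of $\cU(N)$. By definition it also sends $\pre e$ onto $\pre{q(e)}$ and $\post e$ onto $\post{q(e)}$. Since $\eps q=p$ is bijective on these sets, $\cU(N)$ is a p-net and both $q$ and $\eps$ are foldings.

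The producers of a condition $\beta$ of $\cU(N)$ are
\[
\pre\beta=\bigcup_{q(b)=\beta}q(\pre b).
\]
For a map $k$, \eqref{eq:star} shows that $q(\pre b)\subseteq q(\pre{k(b)})$, and that $b$ is initial iff $k(b)$ is. So there are two cases. Either all representatives of $\beta$ are initial and $\pre\beta=\emptyset$. Or none is initial, the sets $q(\pre b)$ are non-empty, and any two of them are linked by a chain of such sets in which neighbours overlap. This gives (O1). If $\beta$ is non-persistent, the sets are singletons and hence equal, which gives (O2). Since $q$ preserves runs, (O3) holds. Each $q(\pre b)$ is connected by Lemma~\ref{le:cons}, so their union is connected, which gives (O4).

Thus $\cU(N)$ is itself a branching process, and it has its own class map $q_U:\cU(N)\to\cU(N)$. By the definition of the equivalence, $q_Uk=q$ for every map $k:O\to\cU(N)$. Taking $k=q$ shows that $q_U$ fixes every class. Hence $k=q$ for every $k$.
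\end{proof}

The familiar properties of an unfolding follow from terminality.

\begin{prop}[conditions and events of the unfolding]\label{pr:shape}
Let $M$ be the marking reached by a run $\sigma$ of $U=\cU(N)$.
\begin{enumerate}
\item Distinct persistent conditions of $M$ have distinct labels. That is, $\eps$ is separating.
\item If $X\subseteq M$ and $\eps$ maps $X$ bijectively onto $\pre t$, then exactly one event has label $t$ and pre-set $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In $U_\sigma$, merge the persistent conditions that have equal labels. The result is a branching process, since $\sigma$ is still a run containing all events. By terminality the inclusion $U_\sigma\to U$ factors through it, so nothing was merged.

(2) Extend $U_\sigma$ by an event with label $t$, pre-set $X$ and fresh post-conditions. This is a branching process for the same reason. Its maps to $U$ restrict to the inclusion on $U_\sigma$, so they correspond to the events of $U$ with label $t$ and pre-set $X$. There is exactly one such map.
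\end{proof}

\subsection{The coreflection}

\begin{thm}[coreflection between p-nets and occurrence p-nets]\label{th:unf}
For every morphism $f:O\to N$ from an occurrence p-net, there is a unique morphism $h:O\to\cU(N)$ with $\eps h=f$. Hence $\cU$ is right adjoint to the full inclusion $\ON\to\PN$. This coreflection restricts to $\ON_\wf\to\PN_\wf$ and to $\ON_\sep\to\PN_\sep$.
\end{thm}

\begin{proof}
For an event $e$, regard $f(e)$ as a set with at most one element. Let $O_f$ have as items the pairs $(x,y)$ with $y\in f(x)$. It has an arc from $(x,y)$ to $(x',y')$ when $O$ has an arc from $x$ to $x'$, and $(b,s)$ has the kind of $b$ and is initial when $b$ is. Put
\[
g(x)=\{x\}\times f(x),\qquad p(x,y)=y .
\]
By Definition~\ref{de:mor}, $O_f$ is a p-net, $p:O_f\to N$ is a folding, $g:O\to O_f$ is a morphism, and $f=pg$. The producers of $(b,s)$ are the pairs $(e,f(e))$ for all $e\in\pre b$, so $O_f$ inherits (O1) and (O2). It inherits (O3) and (O4) because $g$ preserves runs and consistency. So $(O_f,p)$ is a branching process, and $h=qg$ satisfies $\eps h=f$.

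Conversely, let $\eps h=f$. For a condition $b$, the set $h(b)$ lies in the initial marking or in a post-set, where $\eps$ is injective. So $\eps$ restricts to a bijection $h(x)\to f(x)$ for every item $x$. Let $k(x,y)$ be the element of $h(x)$ with label $y$. Then $h=kg$ and $\eps k=p$. Because $h$ is a morphism, $k$ sends the initial marking and the pre-sets and post-sets of events onto the corresponding sets, and it is injective on them because $p$ is. Thus $k$ is a map, and $k=q$ by Proposition~\ref{pr:term}.

A folding sends paths to paths of the same length, so $\cU(N)$ is irredundant if $N$ is. The folding $\eps$ is finitary and separating. Finally, $h$ is finitary or separating if $f$ is, by the bijections $h(b)\to f(b)$. This gives the two restrictions.
\end{proof}

The restriction to $\PN_\wf$ is statement~(A). Wherever the net constructed in~\cite{Src} has the universal property, it is isomorphic to $\cU(N)$. The next example shows that it does not always have it.

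In all examples, each event has a private initial pre-condition. We write $x\cf y$ to add an initial condition consumed by $x$ and $y$, and $x<y$ to add a non-persistent condition from $x$ to $y$. We write $[X,Y]$ for a persistent condition with pre-set $X$ and post-set $Y$.

\begin{exa}[induction merges too little]\label{ex:ind}
Let $O$ have events $a,a'$ and $a_n,a_n',c_n$ for $n\geq0$, with
\[
a\cf a',\qquad a<a_n,\qquad a'<a'_n,\qquad [\{a_n,a'_n,c_{n+1}\},\{c_n\}].
\]
This is an irredundant occurrence p-net, since $c_{n+1}$ shares a run with $a_n$ and another with $a_n'$. So the counit at $O$ must be an isomorphism. In the pre-unfolding of~\cite{Src}, however, every non-initial item lies at or above exactly one of $a$ and $a'$. The equivalence used there is generated by relating equally labelled persistent outputs of consistent events and propagating forwards. It therefore never relates the two sides, and the quotient keeps two copies of $c_0$.
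\end{exa}

\section{Occurrence p-nets from event structures}\label{sec:les}

In this section we prove the corrected form of~(B). For an occurrence p-net $O$, let $\cE(O)$ be its set of events with enabling and binary conflict. By Lemma~\ref{le:run}, this is an event structure whose securing sequences are the runs of $O$. Net morphisms preserve enabling by~\eqref{eq:star}, so Lemma~\ref{le:cons} makes $\cE$ a functor $\ON\to\ES$.

In the other direction we use all connected guards as places, where~\cite{Src} uses only the minimal ones.

\begin{defi}[net of an event structure]
Let $E$ be locally connected. The net $\cO(E)$ has the events of $E$ and the following conditions, each with pre-set $X$ and post-set $Y$:
\begin{itemize}
\item a non-persistent condition $\langle X,Y\rangle^{\mathrm n}$ whenever distinct events of $Y$ are in conflict, and $X$ is either empty or a singleton guarding every event of $Y$;
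\item a persistent condition $\langle X,Y\rangle^{\mathrm p}$ whenever $X$ is connected and guards every event of $Y$.
\end{itemize}
The initial conditions are those with $X=\emptyset$.
\end{defi}

\begin{prop}[representation]\label{pr:rep}
If $E$ is locally connected, then $\cO(E)$ is an occurrence p-net, and the identity on events is an isomorphism $E\cong\cE(\cO(E))$.
\end{prop}

\begin{proof}
Each event $e$ consumes $\langle\emptyset,\{e\}\rangle^{\mathrm n}$, and (O1) and (O2) hold by construction. Two distinct events $e,e'$ share a non-persistent pre-condition exactly when they conflict in $E$, in which case $\langle\emptyset,\{e,e'\}\rangle^{\mathrm n}$ is one.

Let $C$ be a configuration of $E$. If $C$ enables $e$ in $E$, it meets all guards of $e$, so it enables $e$ in the net. If $C$ enables $e$ in the net, it meets every connected disjunct $X$ of $e$, because $\langle X,\{e\}\rangle^{\mathrm p}\in\pre e$. So it enables $e$ in $E$, by local connectedness.

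By Lemma~\ref{le:run}(2) and induction on length, the runs of $\cO(E)$ are exactly the securing sequences of $E$. Since $E$ is live, (O3) follows, and events consistent in $E$ are consistent in the net. Events that conflict in $E$ conflict in the net by rule~(a). So the two conflict relations agree, which gives (O4) and the isomorphism.
\end{proof}

\begin{thm}[freeness]\label{th:free}
Let $E$ be disjunct-connected, let $O'$ be an occurrence p-net, and let $f:E\to\cE(O')$ be a morphism. Exactly one separating morphism $h:\cO(E)\to O'$ agrees with $f$ on events.
\end{thm}

\begin{proof}
We specify $h$ by its fibres $H=\{b\mid b'\in h(b)\}$, one for each condition $b'$ of $O'$. Put $P=f^{-1}(\pre{b'})$ and $Q=f^{-1}(\post{b'})$. Definition~\ref{de:mor} says that $h$ is a separating morphism exactly when, for every $b'$:
\begin{itemize}
\item[(i)] the members of $H$ have the kind of $b'$, and the number of initial members is one if $b'$ is initial and zero otherwise;
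\item[(ii)] their pre-sets are disjoint with union $P$, and their post-sets are disjoint with union $Q$;
\item[(iii)] if $b'$ is persistent, no run marks two members of $H$.
\end{itemize}
We show that exactly one $H$ satisfies (i)--(iii). If $b'$ is non-persistent, distinct events of $P$ are in conflict, since they have the same image. So are distinct events of $Q$, since their images are equal or in conflict.

If $b'$ is initial, then $P=\emptyset$, and the only solution is $H=\{\langle\emptyset,Q\rangle^{\mathrm n}\}$.

Suppose that $b'$ is not initial. In any solution, the pre-sets of the members of $H$ are connected and partition $P$. Two consistent events of $P$ cannot lie in different blocks. Indeed, $b'$ would be persistent, and a run containing both events would violate~(iii). So the blocks are the components of $P$.

Now $P$ guards each $y\in Q$, because $C\vdash y$ implies $f(C)\vdash f(y)$, so that $f(C)$ meets $\pre{b'}$. By Lemma~\ref{le:guard}, exactly one component of $P$ guards $y$. Hence the only candidate is
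\[
H=\bigl\{\,\langle X,\ \{y\in Q\mid X\text{ guards }y\}\rangle\ \bigm|\ X\text{ a component of }P\,\bigr\},
\]
with the kind of $b'$. These pairs are conditions of $\cO(E)$: in the non-persistent case the components are singletons and $Q$ is pairwise conflicting. They satisfy (i) and~(ii) by construction, and (iii) because a configuration meets at most one component of $P$.
\end{proof}

\begin{cor}[chain of coreflections]\label{co:chain}
The construction $\cO$ extends to a functor $\dES\to\ON_\sep$, and each step of
\[
\cES\ \hookrightarrow\ \dES\ \xrightarrow{\ \cO\ }\ \ON_\sep\ \hookrightarrow\ \PN_\sep
\]
is the left adjoint of a coreflection. The right adjoints are $\mathcal C$, $\cD\cE$ and $\cU$.
\end{cor}

\begin{proof}
Theorem~\ref{th:free} and Proposition~\ref{pr:D} give bijections
\[
\ON_\sep(\cO(E),O')\ \cong\ \ES(E,\cE(O'))\ \cong\ \dES(E,\cD\cE(O')),
\]
natural in $O'$. So $\cO$ extends to a left adjoint of $\cD\cE$. The unit is invertible because $\cE(\cO(E))\cong E$ already lies in $\dES$. The other two steps are Theorem~\ref{th:unf} and the theorem of~\cite{BCG} recalled in Section~\ref{sec:es}.
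\end{proof}

\section{Counterexamples to the original statement}\label{sec:fail}

Statement~(B) asserts that each locally connected $E$ has a \emph{free net} in $\ON_\wf$, with invertible unit. A free net is a net $L$ with a morphism $\eta:E\to\cE(L)$ such that every $f:E\to\cE(O)$ has a unique \emph{lift}, that is, a morphism $h:L\to O$ with $\cE(h)\eta=f$. The arguments below apply to every candidate $L$, so no other choice of left adjoint can help. The first shows that the morphisms must be restricted.

\begin{prop}[uniqueness fails]
Let $V$ be the conflict-free prime event structure on $\{a,b,c\}$ in which $a$ and $b$ need nothing and $c$ needs both. Then $V$ has no free net in $\ON_\wf$ or in $\ON$.
\end{prop}

\begin{proof}
Extend the net given by $a<c$ and $b<c$ in three ways:
\[
\begin{array}{ll}
O_a: & \text{add } r_a=[\{a\},\{c\}] \text{ and } [\{b\},\emptyset];\\
O_b: & \text{add } r_b=[\{b\},\{c\}] \text{ and } [\{a\},\emptyset];\\
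O: & \text{add } r=[\{a,b\},\{c\}].
\end{array}
\]
All three are finite irredundant occurrence p-nets with event structure $V$. For $x\in\{a,b\}$ there is a morphism $g_x:O_x\to O$ that sends both persistent conditions to $r$ and fixes everything else.

Suppose that $(L,\eta)$ is free, and let $h_x:L\to O_x$ lift the identity of $V$. Both $g_ah_a$ and $g_bh_b$ lift the identity to $O$, so they are the same morphism $h$. Exactly one pre-condition $s$ of $\eta(c)$ has $r\in h(s)$. Some pre-condition of $\eta(c)$ has $r_x$ in its $h_x$-image, and it must be $s$. By~\eqref{eq:star}, $s$ has a producer, and $h_x$ sends this producer to $x$. Since $h_a$, $h_b$ and $h$ agree on events, we get $a=b$, a contradiction.
\end{proof}

The second argument shows that $\dES$ is the largest possible class, even if uniqueness is given up.

\begin{prop}[existence forces connected disjuncts]
Let $E$ be live, let $L$ be an occurrence p-net, and let $\eta:E\to\cE(L)$ be an isomorphism. If every morphism $E\to\cE(O)$ with $O$ irredundant has a lift, then $E$ is disjunct-connected.
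\end{prop}

\begin{proof}
Identify the events of $L$ with those of $E$. Let $X$ be a disjunct of $e$. No history of $e$ contains $e$, so $e\notin X$ by minimality. Let $O$ have events $X\cup\{e\}$ and the persistent condition $r=[X,\{e\}]$. It has no conflicts and $X$ guards $e$, so the partial identity is a morphism $E\to\cE(O)$. For a lift $h$, choose $s\in\pre e$ with $r\in h(s)$. By~\eqref{eq:star}, $s$ is not initial and $\pre s\subseteq X$. Thus $\pre s$ is a connected guard of $e$, and $X=\pre s$ by minimality.
\end{proof}

\begin{exa}[existence fails]
Section~2 of~\cite{Src} considers five events, where $a,b,c,d$ need nothing, $a\cf c$, $b\cf d$, and $e$ has the histories $\{a,b\}$ and $\{c,d\}$. The disjuncts $\{a,d\}$ and $\{b,c\}$ show that this event structure is locally connected. But $\{a,c\}$ is a disjunct too, and it is not connected. So for every net representing this event structure, some morphism has no lift.
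\end{exa}

The remaining changes are forced by the following examples.

\begin{exa}[irredundancy must be dropped]
Take four events without conflicts, where $a$ and $b$ need nothing, $c$ needs $a$ or $d$, and $d$ needs $b$ or $c$. This event structure is connected. Suppose that it is isomorphic to $\cE(O)$. Since $\{b\}$ does not enable $c$, some non-initial $s\in\pre c$ is not produced by $b$. The configurations $\{b,d\}$ and $\{a\}$ both enable $c$, so $d$ and $a$ both produce $s$, which is therefore persistent. Symmetrically, $c$ produces some $s'\in\pre d$. The path $d,s,c,s',d,s$ shows that $O$ is not irredundant.
\end{exa}

\begin{exa}[finitariness must be dropped]
A free net over the empty event structure must map to every occurrence p-net without events. Such nets have initial markings of arbitrary cardinality, and finitary morphisms from one fixed net cannot cover them all.
\end{exa}

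\begin{exa}[$\cE$ does not land in $\lES$]
Take the net with events $a,b,c,d,e$ given by
\[
a\cf c,\qquad b\cf d,\qquad [\{a,b,c\},\{e\}],\qquad [\{a,c,d\},\{e\}].
\]
It is an irredundant occurrence p-net. The histories of $e$ are $\{a\}$ and $\{c\}$, so its only disjunct is $\{a,c\}$, which is not connected. Hence its event structure is not locally connected. This is why $\cD$ appears in Corollary~\ref{co:chain}.
\end{exa}

\section{Conclusions}\label{sec:conc}

The unfolding coreflection for nets with persistence needs very little. The axioms of occurrence p-nets survive gluing, so the branching processes of a net have a terminal object. This proves the first half of the chain of~\cite{Src} in its original categories, and also without irredundancy or finitariness.

The second half cannot be proved as stated. Local connectedness is enough to represent an event structure by a net, provided that redundant arcs are allowed. Freeness of the representation requires every disjunct to be connected, and with separating morphisms that requirement is also sufficient. With these corrections, Winskel's chain does extend from nets with persistence to connected event structures.

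\end{document}
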